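\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LR}{\mathcal{L}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\RP}{\mathrel{P}}
\newcommand{\I}{\mathrel{I}}
\newcommand{\twoone}{\mathbf{2}+\mathbf{1}}
\newcommand{\twotwo}{\mathbf{2}+\mathbf{2}}

\title{On the Transitivity of\\ Locally Rationalizing Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A choice function is locally rationalizable if it maximizes a relation that may lose strict preferences as the feasible set grows. \citet{BrDo22} characterized local rationalizability via PIP-transitive relations by an expansion condition, following \citet{Tyso08}, who treated acyclic, quasi-transitive, and transitive relations. We determine all transitivity notions for which such a theorem exists. Among the notions defined by arbitrary sets of conditions on chains of preferences and indifferences, exactly five can be characterized by consistency conditions that involve a bounded number of feasible sets. These are the four known ones and transitivity of indifference, for which we give a characterization. We also classify all properties of partial orders that are satisfied by weak orders and preserved under deleting and cloning alternatives. For semiorders, local rationalizability is NP-complete even if the entire choice function is given as a table, and it has no finite first-order axiomatization.
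\end{abstract}

\noindent\textbf{Keywords}: Choice theory, Local rationalizability, Consistency, Semiorders

\section{Introduction}

The classic theory of rational choice matches properties of preference relations with consistency conditions on choices. \citet{Sen71} characterized the maximization of an acyclic relation by conditions $\alpha$ and $\gamma$. There are corresponding results for partial orders, interval orders, and the semiorders of \citet{Luce56} \citep{JaLa73,Fish75,Schw76}, and for a whole hierarchy of Ferrers properties \citep{CGGW16}. In this setting, a characterization is always available, because the rationalizing relation can be read off from pairwise choices.

This is no longer so for \emph{local} rationalizability, where every feasible set has its own relation and strict preferences only have to persist when alternatives are removed. Four characterizations are known.
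\begin{itemize}
\item Local rationalizability via acyclic, quasi-transitive, and transitive relations is equivalent to $\gamma$, to $\gamma$ and $\varepsilon^+$, and to $\beta^+$, respectively (\citealp{Tyso08}; see also \citealp{Aize85,Dugg19}).
\item Local rationalizability via PIP-transitive relations, i.e., interval orders, is equivalent to $\gamma^+$ \citep[Theorem~1]{BrDo22}.
\end{itemize}
The most prominent omission is that of semiorders. \citet{Fric16} characterized the special case in which all semiorders come from one utility function and a threshold that grows with the feasible set.

In this paper, we complete the list. We consider all transitivity notions that can be defined by conditions on chains, such as ``$x\RP y\I z\RP w$ implies $x\RP w$''. Any number of conditions of any length is allowed. We ask when the resulting kind of local rationalizability can be characterized by consistency conditions that refer to a bounded number of feasible sets, as all of the above do. Our main result, Theorem~\ref{thm:main}, states that this is possible for exactly five notions, which are shown in Figure~\ref{fig:overview}. The fifth is transitivity of indifference, and its characterization is Theorem~\ref{thm:II}. In particular, there is no such characterization for semiorders, for semitransitive relations, or for any notion strictly between PIP-transitivity and quasi-transitivity.

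\begin{figure}[tb]
\centering
\begin{tabular}{lll}
\toprule
Locally rationalizing relations & Characterization & Source\\
\midrule
transitive & $\beta^+$ & \citet{Tyso08}\\
PIP-transitive & $\gamma^+$ & \citet{BrDo22}\\
quasi-transitive & $\gamma$ and $\varepsilon^+$ & \citet{Tyso08}\\
acyclic with transitive indifference & $\gamma^\circ$ and $\beta^\circ$ & Theorem~\ref{thm:II}\\
acyclic & $\gamma$ & \citet{Tyso08}\\
any other transitivity notion & none of finite arity & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{The complete list of characterizations.}
\label{fig:overview}
\end{figure}

We strengthen the classification in two directions. First, we drop the requirement that a property be defined by chains. Theorem~\ref{thm:regular} gives a necessary and sufficient criterion for every property that holds for weak orders, survives deleting and cloning alternatives, and permits intransitive indifference. Properties that force transitive indifference are classified here only if they are defined by chains. Secondly, for semiorders and semitransitive relations, Theorem~\ref{thm:semi} rules out axioms with arbitrary quantifier alternation as well, and shows that local rationalizability is NP-complete. Hardness results for other choice models were obtained by, e.g., \citet{Demu11}. Ours holds although the input lists the choices from all feasible sets.

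Section~\ref{sec:prelim} introduces the model. Section~\ref{sec:II} treats transitive indifference, Section~\ref{sec:class} contains the classification, and Section~\ref{sec:semi} is devoted to semiorders.

\section{Preliminaries}\label{sec:prelim}

The \emph{feasible sets} of a universe $U$ are its nonempty finite subsets. A \emph{choice function} $C$ selects a nonempty set $C(A)\subseteq A$ from each feasible set $A$. The other members of $A$ are \emph{rejected}.

We identify a complete preference relation with its strict part. Thus, throughout the paper, a \emph{relation} $P$ is an \emph{acyclic} directed graph on a finite set. If $x\RP y$, then $x$ \emph{dominates} $y$, and $x$ is the \emph{tail} and $y$ the \emph{head} of the edge $(x,y)$. We write $x\R y$ if $y$ does not dominate $x$, and $x\I y$ if neither dominates the other. The set of undominated alternatives is $\max P$, and $P|_B$ is the restriction to $B$. A relation $G$ induces the choice function $C_G(A)=\max G|_A$.

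\subsection{Local Rationalizability and Arity}

A \emph{family} $(P^A)_A$ consists of a relation $P^A$ on each feasible set $A$ such that $P^A|_B\subseteq P^B$ whenever $B\subseteq A$. It \emph{locally rationalizes} $C$, or is a family \emph{for} $C$, if $C(A)=\max P^A$ for all $A$. It is a \emph{$\K$-family} if all of its relations belong to the class $\K$. We write $\LR(\K)$ for the class of choice functions on finite universes that have a $\K$-family.

The \emph{local revealed preference relation} $P^A_C$ contains $(x,y)\in A\times A$ if $y$ is not chosen from any subset of $A$ that contains $x$. In every family for $C$,
\begin{equation}\label{eq:basic}
y\in C(B)\text{ and }B\subseteq A\quad\text{imply that no }x\in B\text{ dominates }y\text{ in }P^A.
\end{equation}
In other words, $P^A\subseteq P^A_C$. Note also that $P^A_{C_G}=G|_A$.

The following conditions are imposed on all feasible sets $A$ and $B$.
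\begin{align*}
(\gamma):\quad & C(A)\cap C(B)\subseteq C(A\cup B)\\
(\gamma^+):\quad & C(A)\subseteq C(A\cup B)\text{ or }C(B)\subseteq C(A\cup B)\\
(\varepsilon^+):\quad & C(A)\subseteq B\subseteq A\text{ implies }C(B)\subseteq C(A)\\
(\beta^+):\quad & B\subseteq A\text{ and }C(A)\cap B\neq\emptyset\text{ imply }C(B)\subseteq C(A)
\end{align*}
A relation is a \emph{weak order} if $R$ is transitive and a \emph{partial order} (or quasi-transitive) if $P$ is transitive. It is an \emph{interval order} (or PIP-transitive) if $x\RP y\I z\RP w$ implies $x\RP w$, and \emph{semitransitive} if $x\RP y\RP z\I w$ implies $x\RP w$. A \emph{semiorder} is a semitransitive interval order. Following \citet{Sen69}, we call a relation \emph{II-transitive} if $I$ is transitive.

\begin{proposition}[\citealp{Tyso08,BrDo22}]\label{pro:known}
A choice function $C$ is locally rationalizable if and only if it satisfies $\gamma$, and in this case $(P^A_C)_A$ is a family for $C$. It has a family of partial orders if and only if it satisfies $\gamma$ and $\varepsilon^+$, a family of interval orders if and only if it satisfies $\gamma^+$, and a family of weak orders if and only if it satisfies $\beta^+$.
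\end{proposition}

A violation of any of these conditions is visible on at most three feasible sets. The next definition captures this feature without restricting the form or the number of the conditions.

\begin{definition}[Arity]
Feasible sets $A_1,\dots,A_k$ \emph{refute} a choice function $C$ if no member of $\LR(\K)$ on the same universe agrees with $C$ on all of them. The \emph{arity} of $\K$ is the least $k$ such that every $C\notin\LR(\K)$ on a finite universe is refuted by at most $k$ sets. It is infinite if there is no such $k$.
\end{definition}

If $\LR(\K)$ is characterized by universally quantified conditions, each instance of which refers to at most $k$ choice sets, then the arity is at most $k$. Our lower bounds use arbitrarily large counterexamples, in the tradition of \citet{ScSu58}.

\begin{lemma}\label{lem:arity}
Suppose that for every $m\geq3$ there are $C\notin\LR(\K)$ and $C_1,\dots,C_m\in\LR(\K)$ on a common finite universe such that, on each feasible set, at most one $C_j$ differs from $C$. Then $\K$ has infinite arity.
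\end{lemma}
\begin{proof}
On any $m-1$ feasible sets, $C$ agrees with some $C_j$.
\end{proof}

\subsection{Transitivity Notions}

\begin{definition}[Transitivity notion]
A \emph{chain condition} is a statement of the form
\[
x_0\mathrel{Q_1}x_1\mathrel{Q_2}\cdots\mathrel{Q_k}x_k\quad\text{implies}\quad x_0\mathrel{Q}x_k,
\]
with $Q_1,\dots,Q_k,Q\in\{P,I,R\}$, that holds in all weak orders. The alternatives need not be distinct. A \emph{transitivity notion} is the class of all relations that satisfy a given, possibly empty or infinite, set of chain conditions.
\end{definition}

All classes named above are transitivity notions. We write $\mathbf{k}$ for the linear order on $k$ alternatives, $G+H$ for the disjoint union, and $G\oplus H$ for the disjoint union together with all edges from $G$ to $H$. For $k\geq2$, the relation $\Pi_k$ on $\{c_0,\dots,c_k\}$ has all edges $(c_i,c_j)$ with $i<j$ except $(c_0,c_k)$. A relation is a partial order if and only if it has no restriction isomorphic to $\Pi_2$. In the same sense, II-transitive relations exclude $\twoone$, weak orders exclude $\Pi_2$ and $\twoone$, and interval orders exclude $\Pi_2$ and $\twotwo$ \citep{Fish70}.

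Given a relation $G$ on $V$ and any map $\rho\colon V'\to V$, the \emph{blow-up} of $G$ along $\rho$ has the edges $(x,y)$ with $(\rho(x),\rho(y))\in G$. Blow-ups thus rename, delete, and clone alternatives. A \emph{star} is a relation whose edges, if any, have a common tail. Every star is a blow-up of $\twoone$. A class of relations is \emph{regular} if it contains all weak orders and is closed under blow-ups.

A word $Q_1\dots Q_k$ over $\{P,I\}$ \emph{occurs} in a relation if there is a closed walk $x_0\mathrel{Q_1}\cdots\mathrel{Q_k}x_k=x_0$. Since $I$ is reflexive, an $I$-step may stay in place. Words are read cyclically.

\begin{lemma}\label{lem:words}
Let $\K$ be a transitivity notion. If every word that contains $P$ and occurs in $G$ also occurs in some member of $\K$, then $G\in\K$. In particular, $\K$ is regular and closed under~$\oplus$.
\end{lemma}
\begin{proof}
Let $x_0,\dots,x_k$ violate one of the defining conditions in $G$. Recall that the condition holds in weak orders. If $Q=P$, then some $Q_i$ is $P$, and $x_k\R x_0$. If $Q=R$, then $x_k\RP x_0$. If $Q=I$, then all $Q_i$ are $I$, and one of $x_0,x_k$ dominates the other. In each case, the sequence or its reverse forms a closed walk with a $P$-step, and every relation in which the same word occurs violates the condition. For the last claim, observe that closed walks in a blow-up project to the original relation, and that a closed walk in $G\oplus H$ stays within one summand.
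\end{proof}

\section{Transitive Indifference}\label{sec:II}

We introduce two consistency conditions. For all feasible sets $A$ and $B$,
\begin{align*}
(\gamma^\circ):\quad & C(A)\cap B\subseteq C(A\cup B)\text{ or }C(B)\cap A\subseteq C(A\cup B),\\
(\beta^\circ):\quad & A\setminus C(A)\subsetneq B\subseteq A\text{ implies }C(B)\subseteq C(A).
\end{align*}
The first restricts $\gamma^+$ to alternatives that are feasible in both sets. It still implies $\gamma$. The second restricts $\beta^+$ to the case in which only chosen alternatives are removed.

Condition $\gamma^\circ$ has a relational counterpart of its own. Let $D(x)$ be the set of alternatives that dominate $x$. Call a relation \emph{chordal} if $x\I y$ implies $D(x)\subseteq D(y)$ or $D(y)\subseteq D(x)$. The chordal relations form a regular class that does not contain $\twotwo$.

\begin{proposition}\label{pro:chordal}
A choice function $C$ satisfies $\gamma^\circ$ if and only if it has a family of chordal relations. In this case, every $P^A_C$ is chordal.
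\end{proposition}
\begin{proof}
Let $C$ satisfy $\gamma^\circ$ and consider $P_C^A$. For $x\in A$, the set $A_x=A\setminus D(x)$ is the union of all subsets of $A$ from which $x$ is chosen. Hence $\gamma$ gives
\begin{equation}\label{eq:Ax}
x\in C(A_x).
\end{equation}
If $x\I y$, then $x,y\in A_x\cap A_y$. By $\gamma^\circ$, one of the two, say $x$, is chosen from $A_x\cup A_y$. Then $A_y\subseteq A_x$, i.e., $D(x)\subseteq D(y)$. By Proposition~\ref{pro:known}, these chordal relations locally rationalize~$C$.

Conversely, take a family for $C$ and suppose that $a\in C(A)\cap B$ and $b\in C(B)\cap A$ are both rejected from $A\cup B$. By \eqref{eq:basic}, in $P^{A\cup B}$ we have $a\I b$, $D(a)\subseteq B\setminus A$, and $D(b)\subseteq A\setminus B$. Both sets are nonempty, so $P^{A\cup B}$ is not chordal.
\end{proof}

In a chordal relation, write $x\succeq y$ if either $x\RP y$, or $x\I y$ and $D(x)\subseteq D(y)$.\footnote{Read from the bottom, $\succeq$ gives a perfect elimination ordering of the indifference graph, which explains the name. The shortest path argument below is familiar from chordal graphs \citep[cf.][]{FuGr65}.}

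\begin{lemma}\label{lem:order}
In a chordal relation, $\succeq$ is complete and transitive. Moreover, for every nonempty set $Y$ of dominated alternatives, there are $y^*\in Y$ and $t\in D(y^*)$ such that each member of $Y$ is dominated by $t$ or $y^*$, and no member of $Y$ dominates $t$.
\end{lemma}
\begin{proof}
Completeness is immediate. If transitivity fails, there is a cycle $a\succeq b\succeq c\succeq a$ with a strict step. Each step is an edge or an inclusion of dominator sets, and an edge followed by an inclusion yields an edge. So we obtain either a cycle of edges or a cycle of inclusions one of which is proper. Both are impossible.

Now let $y^*$ be $\succeq$-greatest in $Y$ and $t\in D(y^*)$. Every $y\in Y$ satisfies $y^*\RP y$ or $t\in D(y^*)\subseteq D(y)$. By acyclicity, $y$ does not dominate $t$.
\end{proof}

Unlike the four known characterizations, the next one uses a modification of the local revealed preference relations.

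\begin{theorem}\label{thm:II}
A choice function satisfies $\gamma^\circ$ and $\beta^\circ$ if and only if it is locally rationalized by a family of II-transitive relations.
\end{theorem}
\begin{proof}
Suppose first that $C$ has an II-transitive family. Every II-transitive relation is chordal. Indeed, if $a\I b$, $x\in D(a)\setminus D(b)$, and $y\in D(b)\setminus D(a)$, then II-transitivity forces $b\RP x$ and $a\RP y$, which closes a cycle. Hence $C$ satisfies $\gamma^\circ$. For $\beta^\circ$, let $A\setminus C(A)\subsetneq B\subseteq A$, pick $u\in B\cap C(A)$, and suppose that $y\in C(B)\setminus C(A)$. Some $x$ dominates $y$ in $P^A$. By \eqref{eq:basic}, $x\notin B$, so $x\in C(A)$. Then $x\I u\I y$ in $P^A$, a contradiction.

Now let $C$ satisfy $\gamma^\circ$ and $\beta^\circ$. The \emph{components} of $A$ are the connected components of the indifference graph of $P_C^A$. Obtain $P^A$ from $P_C^A$ by deleting all edges within components. This relation is II-transitive. Since revealed indifferences persist in supersets, $(P^A)_A$ is a family. Clearly $C(A)\subseteq\max P^A$, and it remains to show that every rejected alternative keeps a dominator.

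Fix $A$ with $C(A)\neq A$ and work in the chordal relation $P_C^A$. Let $y^*$ be $\succeq$-greatest among the rejected alternatives. No rejected alternative dominates $y^*$, so $A_{y^*}\supseteq A\setminus C(A)$. By \eqref{eq:Ax} and $\beta^\circ$, equality holds. That is, $D(y^*)=C(A)$.

The set $C(A)$ lies in a single component $K$. We claim that $y^*\notin K$. Otherwise, take a shortest path $v_0\I\cdots\I v_\ell=y^*$ with $v_0\in C(A)$. Then $\ell\geq2$ and all inner vertices are rejected. Let $v_i$ be a $\succeq$-least inner vertex. By the choices of $v_i$ and $y^*$, and because $D(v_0)=\emptyset$, we have $v_{i-1}\succeq v_i$ and $v_{i+1}\succeq v_i$. Thus $D(v_{i-1})\cup D(v_{i+1})\subseteq D(v_i)$. As the path is shortest, one of $v_{i-1},v_{i+1}$ dominates the other. It then dominates $v_i$, a contradiction.

Let $y$ be rejected. If $y\notin K$, every $x\in C(A)$ satisfies $x\R y$ and lies in another component than $y$. If $y\in K$, the same holds for $x=y^*$. In both cases, $(x,y)\in P^A$.
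\end{proof}

\paragraph{Example.}
The function $C_{\Pi_2}$ satisfies $\gamma^\circ$ and $\beta^\circ$ but violates $\varepsilon^+$, because $c_2$ is chosen once $c_1$ is removed. The function $C_{\twoone}$ satisfies $\gamma^+$ but violates $\beta^\circ$. Local rationalizability via II-transitive relations is therefore logically independent of that via interval orders or partial orders.

\section{Classification of Transitivity Notions}\label{sec:class}

We now show that there are no further characterizations.

\begin{theorem}\label{thm:main}
A transitivity notion has finite arity if and only if it is the class of weak orders, of interval orders, of partial orders, of II-transitive relations, or of all acyclic relations. In these cases, the arity is at most three.
\end{theorem}

The proof distinguishes whether the notion permits intransitive indifference, i.e., whether it contains $\twoone$.

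\subsection{Intransitive Indifference}

Call a class $\K$ \emph{revealed} if $P^A_C\in\K$ for all $C\in\LR(\K)$ and all feasible sets $A$. \citet{BrDo22} prove their theorem by establishing this property for interval orders. It turns out to be indispensable.

\begin{lemma}\label{lem:revealed}
A regular class $\K$ that contains $\twoone$ and has finite arity is revealed.
\end{lemma}
\begin{proof}
Suppose that $\K$ is not revealed. We construct a choice function with a revealed preference that no $\K$-family can use, and then arrange copies of it in a ring.

\emph{The building block.} Choose $C_0\in\LR(\K)$ and an inclusion-minimal set $B$ with $P^B_{C_0}\notin\K$. Among the relations $G\in\K$ on $B$ with $G\subseteq P^B_{C_0}$ and $\max G=C_0(B)$, fix an inclusion-maximal one. There is such a relation by \eqref{eq:basic}. Pick $(x,y)\in P^B_{C_0}\setminus G$. As $y\notin C_0(B)$, there is $d\neq x$ with $(d,y)\in G$.

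Obtain $\widehat B$ from $B$ by adding a new alternative $a_f$ for each edge $f\in G$. For feasible $A\subseteq\widehat B$, let
\[
Q^A=\begin{cases}
P^A_{C_0}&\text{if }A\subsetneq B,\\
G&\text{if }A=B,\\
\{f\}&\text{if }A\subseteq B\cup\{a_f\}\text{ contains $a_f$ and both ends of }f,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
This is a $\K$-family, and its choice function $\widehat C$ agrees with $C_0$ on subsets of $B$.

Every $\K$-family $(P^A)_A$ for $\widehat C$ has $P^B=G$. To see this, let $f=(p,q)\in G$. Then $q$ is rejected from $B\cup\{a_f\}$ but chosen once $p$ is removed. By \eqref{eq:basic}, $f$ lies in $P^{B\cup\{a_f\}}$ and hence in $P^B$. So $G\subseteq P^B\subseteq P^B_{C_0}$, and maximality gives $P^B=G$. In particular,
\begin{equation}\label{eq:blocked}
(x,y)\notin P^B.
\end{equation}

\emph{The ring.} Let $m\geq3$ and $X=\{x_1,\dots,x_m\}$, with $x_{m+1}=x_1$. For each $i$, take a copy $(B_i,\widehat B_i,Q_i,\widehat C_i)$ of the building block in which $x$ is renamed to $x_i$ and $d$ to $x_{i+1}$. The alternative $y$ is common to all copies, and all remaining alternatives are private. Two copies intersect in $\{y\}$ or in some $\{x_l,y\}$. They agree there, since both contain the edge $(x_l,y)$.

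Let $A^*=\bigcup_iB_i$. For $J\subseteq\{1,\dots,m\}$, define $C^J$ on $\bigcup_i\widehat B_i$ by the first applicable line of
\[
C^J(A)=\begin{cases}
\widehat C_i(A)&\text{if }A\subseteq\widehat B_i\text{ for some }i\in J,\\
A\setminus\{y\}&\text{if }y\in A\subseteq A^*\text{ and }A\cap X\neq\emptyset,\\
A&\text{otherwise.}
\end{cases}
\]
Let $C$ be the function with all indices in $J$, and $C_j$ the one with all indices but $j$. Then $C_j$ differs from $C$ only on sets that lie in $\widehat B_j$ and in no other copy. By Lemma~\ref{lem:arity}, it suffices to show that $C\notin\LR(\K)$ and $C_j\in\LR(\K)$.

We have $y\notin C(A^*)$. We also have $y\in C(A^*\setminus X)$, since this set either equals $\{y\}$ or lies in no copy. In a family for $C$, some $x_i$ must therefore dominate $y$ in $A^*$, and hence in $B_i$. By \eqref{eq:blocked}, the family is not a $\K$-family.

For $C_j$, we may assume by symmetry that $j=m$. On sets of the first kind, use $Q_i^A$. On sets of the second kind, use the single edge $(x_l,y)$, where $l\leq m$ is largest with $x_l\in A$. On all other sets, use no edges. These relations lie in $\K$ and have the correct maximal elements. To verify that they form a family, we only need to consider a set $A$ of the second kind and a subset $A'$ that contains $x_l$ and $y$. If $A'$ is of the second kind, it has the same edge. Otherwise, $A'\subseteq B_i$ for some $i<m$, and $l\in\{i,i+1\}$. If $l=i+1$, the edge is a copy of $(d,y)$ and lies in $Q_i^{A'}$. If $l=i$, then $x_{i+1}\notin A$. So $A'\subsetneq B_i$, and $Q_i^{A'}$ contains the copy of $(x,y)$.
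\end{proof}

Revealed classes have strong closure properties.

\begin{lemma}\label{lem:closure}
Let $\K$ be regular and revealed, with $\twoone\in\K$.
\begin{enumerate}[label=(\roman*)]
\item $\K$ contains all interval orders and is closed under $\oplus$ and under adding isolated alternatives.
\item If $\K$ contains a relation that is not chordal, then $\K$ is the class of partial orders or the class of all relations.
\end{enumerate}
\end{lemma}
\begin{proof}
We first derive two rules.

\emph{Rule 1.} Let $\mathcal M$ be closed under restrictions, and suppose that every $G\in\mathcal M$ contains some $H\in\K$ on the same set with $\max H=\max G$. Then $\mathcal M\subseteq\K$.

By induction, the proper restrictions of $G\in\mathcal M$ lie in $\K$. Together with $H$, they form a $\K$-family for $C_G$. Since $\K$ is revealed, $G\in\K$.

\emph{Rule 2.} Let $G\subseteq G'$ be relations on $V$ with $G'\in\K$, and let $Y\subseteq V$ contain the heads of all edges in $G'\setminus G$. For a new alternative $t$, let $G_Y$ be the relation on $V\cup\{t\}$ that consists of the edges of $G$ with head in $Y$ and all edges from $t$ to $V\setminus Y$. If $G_Y\in\K$, then $G\in\K$.

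To prove this, use $G'|_A$ if $t\notin A$ and $G_Y|_A$ if $t\in A$. This is a $\K$-family; let $C$ be its choice function and $x,y\in V$. If $(x,y)\in G$, then $y$ is never chosen in the presence of $x$. If $(x,y)\notin G$, then $y\in C(\{x,y,t\})$ for $y\in Y$, and $y\in C(\{x,y\})$ for $y\notin Y$. Hence $G=P_C^{V\cup\{t\}}|_V\in\K$.

(i) In an interval order, the sets of alternatives dominated by the individual alternatives form a chain under inclusion. So one alternative dominates all non-maximal ones, and Rule~1 applies with a star.

Next, apply Rule~1 to $\K$ together with all sums $G\oplus H$ of its members. If $G$ has no edges, deleting the edges of $H$ leaves a weak order. Otherwise, some $y$ is dominated in $G$ and dominates nothing in $G$. Deleting edges so that all alternatives of $H$ become clones of $y$ leaves a blow-up of $G$. In both cases, the maximal elements are unchanged.

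To add a set $Y$ of isolated alternatives to $H\in\K$, apply Rule~2 with $G'=H\oplus Y$, where $Y$ has no edges. Here, $G_Y$ is a star.

(ii) By assumption, $\K$ contains a relation $G'$ on four alternatives with $a\I b$, $x\in D(a)\setminus D(b)$, and $y\in D(b)\setminus D(a)$. Apply Rule~2 with $G=\{(x,a),(y,b)\}$ and $Y=\{x,y\}$. Again $G_Y$ is a star, so $\twotwo\in\K$.

Let $M_k$ consist of $k$ disjoint edges. If $M_k\in\K$, apply Rule~2 to $G=M_k+\mathbf 2$ and $G'=M_k\oplus\mathbf 2$, with $Y$ the two new alternatives. Since $G_Y$ is a blow-up of $\twotwo$, we get $M_{k+1}\in\K$. Given a partial order, keep for each non-maximal alternative one incoming edge from a maximal alternative. The result is a blow-up of some $M_k$. By Rule~1, $\K$ contains all partial orders.

If $\K$ contains anything else, then $\Pi_2\in\K$. Let $\Lambda$ have the edges $(a,b)$, $(b,c)$, and $(a,s)$. Apply Rule~2 with $G=\Lambda$, $G'=\Lambda|_{\{a,b,c\}}\oplus\{s\}$, and $Y=\{a,s\}$. Then $G_Y$ is a blow-up of $\twotwo$, so $\Lambda\in\K$. Finally, let $G$ be any relation on a set $V$ with $|V|\geq2$, and let $y$ dominate nothing. By induction on $|V|$ and (i), $G'=G|_{V\setminus\{y\}}\oplus\{y\}\in\K$. For $Y=\{y\}$, the relation $G_Y$ is a blow-up of $\Lambda$: map $t$ to $a$, the dominators of $y$ to $b$, $y$ to $c$, and everything else to $s$. Rule~2 gives $G\in\K$.
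\end{proof}

\subsection{Networks of Choice Functions}

For the remaining notions, and again in Section~\ref{sec:semi}, we need a way to couple many choice functions on the same small set.

A \emph{network} consists of a relation $S$ on a set $W$, a finite set of \emph{nodes}, and a set of \emph{links}. Each link is a set of at least two nodes, and two links share at most one node. Each node or link $r$ carries a choice function $C_r$ on $W$ that rejects $y$ from $\{x,y\}$ only if $(x,y)\in S$. A \emph{$\K$-solution} consists of a $\K$-family $(P_r^X)_X$ for each $C_r$ such that $P_v^X\subseteq P_e^X$ for all $X$ whenever node $v$ belongs to link $e$.

An \emph{addressing} assigns to each node $v$ a nonempty subset $\Omega_v$ of a finite set $\Omega$ disjoint from $W$. With $\Omega_e=\bigcup_{v\in e}\Omega_v$, we require that $\Omega_v\subseteq\Omega_{v'}$ only if $v=v'$, and $\Omega_v\subseteq\Omega_e$ only if $v\in e$. For example, distinct singletons form an addressing.

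For a feasible set $A\subseteq W\cup\Omega$, let $X=A\cap W$ and $J(A)=\{v\colon\Omega_v\cap A=\emptyset\}$. The \emph{encoding} of the network is the choice function with $C(A)=A$ if $X=\emptyset$, and otherwise
\[
C(A)=\begin{cases}
X&\text{if }J(A)=\emptyset,\\
C_v(X)&\text{if }J(A)=\{v\},\\
C_e(X)&\text{if }|J(A)|\geq2\text{ and }J(A)\subseteq e\text{ for a link }e,\\
C_S(X)&\text{in all other cases.}
\end{cases}
\]
The link in the third case is unique.

\begin{lemma}\label{lem:network}
Let $\K$ be a transitivity notion with $S\in\K$. The encoding lies in $\LR(\K)$ if and only if the network has a $\K$-solution.
\end{lemma}
\begin{proof}
Given a solution, take on $X$ the relation $\emptyset$, $P_v^X$, $P_e^X$, or $S|_X$, according to the four cases. Place the alternatives of $A\cap\Omega$ below $X$, indifferent to each other. The result lies in $\K$ by Lemma~\ref{lem:words}, and its maximal elements are $C(A)$. When $A$ shrinks, $J(A)$ grows. Since $\emptyset\subseteq P_v^X\subseteq P_e^X$ for $v\in e$, and $P_r^X\subseteq S|_X$ for all $r$ by \eqref{eq:basic}, we obtain a family.

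Conversely, given a $\K$-family for the encoding, let $P_r^X=P^{X\cup(\Omega\setminus\Omega_r)}|_X$. No $\omega\in\Omega$ ever dominates an $x\in W$, because $C(\{x,\omega\})=\{x\}$. Hence $\max P_r^X=C_r(X)$. If $v\in e$, then $\Omega_v\subseteq\Omega_e$, which gives $P_v^X\subseteq P_e^X$.
\end{proof}

\begin{lemma}\label{lem:subII}
Let $\K$ be a transitivity notion that contains $\Pi_2$ and is a proper subclass of the II-transitive relations. Then $\K$ has infinite arity.
\end{lemma}
\begin{proof}
Consider a word that contains $P$ and occurs in an II-transitive relation. It contains $I$ by acyclicity, and it has $k\geq2$ letters $P$ by II-transitivity. Rotate it so that it ends with $I$. It then occurs in $\Pi_k$: start at $c_0$, descend by one at each $P$, stay at each $I$, and use the last $I$ to return from $c_k$ to $c_0$. By Lemma~\ref{lem:words}, some $\Pi_k$ is therefore missing from $\K$. Take the least such $k$, so $k\geq3$.

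Let $W=\{c_0,\dots,c_k\}$ and let $S$ have all edges $(c_i,c_j)$ with $i<j$. Each partition of $W$ defines a relation, obtained by deleting the edges of $S$ within blocks. We write $[Y]$ for the relation with blocks $Y$ and $W\setminus Y$, and $[Y,Y']$ for the one with blocks $Y$, $Y'$, and the rest. Put $L=\{c_1,\dots,c_{k-2}\}$ and $c=c_{k-1}$. Given $m$, we attach relations to nodes as follows:
\begin{align*}
v_0&\colon[L], & v_j&\colon[L,\{c\}]\quad(0<j<m),\\
v_m&\colon[L\cup\{c\}], & f_{j,i}&\colon[\{c_i\}]\quad(1\leq j\leq m,\ 1\leq i\leq k-3).
\end{align*}
The links are $e_j=\{v_{j-1},v_j,f_{j,1},\dots,f_{j,k-3}\}$ for $1\leq j\leq m$, each with relation $\Pi_k$. Every node or link carries the choice function induced by its relation. Use singleton addresses.

Suppose that there is a $\K$-solution. Each $P_r^W$ is an II-transitive subrelation of the relation attached to $r$, so it arises by merging blocks. A relation with two blocks cannot be merged further, since it must reject something. At each $v_j$, the block $L$ remains separate from $c_0$, which is the only possible dominator of $c_1$. So $v_j$ separates $c$ from $L$ or from $c_0$. As $v_0$ does the former and $v_m$ the latter, there is $j$ such that $v_{j-1}$ separates $c$ from $L$ and $v_j$ separates $c$ from $c_0$. The nodes $f_{j,i}$ separate each of $c_1,\dots,c_{k-3}$ from all other alternatives. Hence no blocks are merged at $e_j$, and $P^W_{e_j}=\Pi_k\notin\K$, a contradiction.

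Now delete the link $e_j$, keeping its nodes. We construct a $\K$-solution. On proper subsets of $W$, use the restrictions of the attached relations. These are weak orders or blow-ups of some $\Pi_l$ with $l<k$. On $W$, leave the nodes $f_{l,i}$ unchanged. At $v_l$ and $e_l$ with $l<j$, merge $c$ into the block of $c_0$. At the remaining $v_l$ and $e_l$, merge $c$ into the block of $c_{k-2}$. The maximal elements do not change. Each node now has a blow-up of $\Pi_2$ and each link a blow-up of $\Pi_{k-1}$. Before and after merging, the partition of each remaining link refines the partitions of its nodes. So this is a $\K$-solution.

Deleting $e_j$ changes the encoding only on sets $A$ with $|J(A)|\geq2$ and $J(A)\subseteq e_j$. No set is affected by two links, so Lemmas~\ref{lem:network} and~\ref{lem:arity} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The five classes have arity at most three by Proposition~\ref{pro:known} and Theorem~\ref{thm:II}. Conversely, let $\K$ be a transitivity notion of finite arity.

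Suppose that $\twoone\notin\K$, so that all members of $\K$ are II-transitive. If $\Pi_2\notin\K$, then $\K$ is the class of weak orders. Otherwise, it is the class of all II-transitive relations by Lemma~\ref{lem:subII}.

Suppose that $\twoone\in\K$. By Lemmas~\ref{lem:revealed} and~\ref{lem:closure}, $\K$ is revealed and contains all interval orders. If it contains anything else, then it contains $\twotwo$ or $\Pi_2$. We show that $\Pi_2\in\K$ implies $\twotwo\in\K$. Lemma~\ref{lem:closure}(ii) then completes the proof.

Consider a word that contains $P$ and occurs in $\twotwo$. If it has two consecutive letters $I$, it occurs in the interval order $\mathbf n+\mathbf 1$ for large $n$: follow the rest of the word down the linear order, and use these two steps to return via the isolated alternative. Otherwise, since $PP$ is impossible, the word is $(PI)^j$. The walk alternates between the two edges of $\twotwo$, so $j$ is even. Repeating $c_0\RP c_1\I c_1\RP c_2\I c_0$ shows that the word occurs in $\Pi_2$. By Lemma~\ref{lem:words}, $\twotwo\in\K$.
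\end{proof}

\subsection{Beyond Chain Conditions}

By Proposition~\ref{pro:chordal}, the chordal relations form a sixth regular class of finite arity, which therefore cannot be defined by chain conditions. The next theorem covers such classes. Call $\K$ \emph{finitely based} if there is $n$ such that every relation outside $\K$ has a restriction to at most $n$ alternatives that lies outside $\K$.

\begin{theorem}\label{thm:regular}
A regular class $\K$ with $\twoone\in\K$ has finite arity if and only if it is revealed and finitely based. In this case, $\K$ is the class of all relations, is the class of partial orders, or lies between the interval orders and the chordal relations.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:revealed}, either side of the equivalence implies that $\K$ is revealed. Lemma~\ref{lem:closure} then gives the last claim. The classes of all relations and of partial orders are finitely based and have finite arity. So we may assume that $\K$ is revealed and consists of chordal relations.

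Let $\K$ have arity $k$ and let $G\notin\K$ be a relation on $V$. If $G$ is not chordal, four alternatives witness this. Suppose that $G$ is chordal. Since $\K$ is revealed, $C_G\notin\LR(\K)$, so some sets $A_1,\dots,A_k$ refute $C_G$. The \emph{type} of an alternative records, for each $i$, whether it is absent from, chosen from, or rejected from $A_i$. Let $V'$ contain one alternative of each type that occurs and, for each $i$, at most two members of $A_i$ that together dominate all rejected ones. These exist by Lemma~\ref{lem:order}. Blow up $G|_{V'}$ along a type-preserving map $V\to V'$ that fixes $V'$. The induced choice function agrees with $C_G$ on every $A_i$. Hence $G|_{V'}\notin\K$, and $|V'|\leq3^k+2k$.

Conversely, let $\K$ be finitely based with bound $n$, and let $C\notin\LR(\K)$. If $C$ violates $\gamma$, three sets refute it. Otherwise, by Proposition~\ref{pro:known}, there is an inclusion-minimal $A$ with $P_C^A\notin\K$. Choose $V\subseteq A$ with $|V|\leq n$ and $G=P_C^A|_V\notin\K$, and put $Y=V\setminus\max G$. We claim that $A$ and the sets $A_y$ from \eqref{eq:Ax}, for $y\in Y$, refute $C$.

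Suppose that a member of $\LR(\K)$ agrees with $C$ on these sets, and let $P'\in\K$ be its relation on $A$. All members of $Y$ are dominated in $P'$. Take $t$ from Lemma~\ref{lem:order}, put $V^+=V\cup\{t\}$, and let $H$ be the relation on $V^+$ that has the edges of $P'|_{Y\cup\{t\}}$. Then $\max H=V^+\setminus Y$, and $H\in\K$ by Lemma~\ref{lem:closure}(i). All heads of $H$ lie in $Y$, so \eqref{eq:basic} and \eqref{eq:Ax} give $H\subseteq P_C^A$. By the minimality of $A$, the relations
\[
Q^{V^+}=H\qquad\text{and}\qquad Q^X=P_C^{X\cup(A\setminus V^+)}|_X\quad\text{for }X\subsetneq V^+
\]
form a $\K$-family. Let $\widetilde C$ be its choice function and $x,y\in V$. If $(x,y)\in G$, then $\widetilde C$ never chooses $y$ in the presence of $x$. If $(x,y)\notin G$, then $X=A_y\cap V^+$ contains $x$ and $y$, and $y\in\widetilde C(X)$. For $X\subsetneq V^+$, this follows from \eqref{eq:Ax} and $A_y\subseteq X\cup(A\setminus V^+)$. For $X=V^+$, it holds because then $y\notin Y$. Thus $G=P_{\widetilde C}^{V^+}|_V$, which lies in $\K$ because $\K$ is revealed. This is a contradiction.
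\end{proof}

Since chordal partial orders are interval orders, we obtain an explicit list for partial orders.

\begin{corollary}
The only regular classes of partial orders with finite arity are the weak orders, the interval orders, and all partial orders.
\end{corollary}

This excludes, for example, series-parallel orders and orders of dimension at most $k$, for every $k\geq2$.

\section{Semiorders}\label{sec:semi}

Theorem~\ref{thm:main} leaves room for axioms with existential quantifiers. For semiorders and semitransitive relations, we can rule these out as well. A \emph{first-order axiom} is a finite sentence built from statements $x\in C(A)$ and arbitrary predicates that do not involve $C$, using Boolean connectives and quantifiers over alternatives and feasible sets.

\begin{theorem}\label{thm:semi}
Let $\K$ be any class of semitransitive relations that contains all semiorders.
\begin{enumerate}[label=(\roman*)]
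\item Given the table of $C(A)$ for all feasible sets $A$, deciding whether $C\in\LR(\K)$ is NP-hard. It is NP-complete for semiorders and for semitransitive relations.
\item No finite set of first-order axioms characterizes $\LR(\K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For the two named classes, a family is a certificate that can be checked in time polynomial in the size of the table. For hardness, we reduce from satisfiability of formulas whose variables have colors $1,2,3$, with at most one literal of each color per clause. This problem is NP-hard: in a 3SAT formula, replace each variable $p$ by $p^1,p^2,p^3$, add the implications $p^1\to p^2\to p^3\to p^1$, and use color $i$ for the $i$th literal of each clause.

\emph{The network.} Let $W=\{d,u,w,z,x_0,x_1,y_1,y_2,y_3\}$. There is a node for each variable and each clause. Every node has a head $b\in W$ and a set of tails $O\subseteq W$. For a variable of color $i$, these are $b=y_i$ and $O=\{x_0,x_1\}$. For a clause, $b=z$, and $O$ contains $y_i$ for each color $i$ in the clause. The node rejects $b$ whenever a tail is present, and rejects nothing else. In every family for this function, some tail dominates $b$ in $W$. Conversely, for each $o\in O$, there is a family of semiorders that \emph{selects} $o$: order $O$ with $o$ first, and in each set use only the edge from the first available tail to $b$, if there is one.

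A variable and a clause containing it form a link. Let $i$ be the color of the variable and $s\in\{0,1\}$ the value that makes its literal false. For this link, write $x=x_s$, $x'=x_{1-s}$, $y=y_i$, and $T=W\setminus\{y,z\}$, and let $y'$ stand for each of the two alternatives $y_j$ with $j\neq i$. Each row of the following table defines a semiorder, in which an alternative dominates another if its value is larger by at least $3$.
\[
\begin{array}{lcccccccc}
\toprule
 & d & x' & x & u & y' & y & w & z\\
\midrule
S & 9&6&6&4&3&3&2&0\\
H\text{ (on $T$)} & 4&3&1&2&2& &0& \\
G_1 & 5&5&4&3&3&1&2&0\\
G_2 & 6&6&4&4&4&3&2&0\\
\bottomrule
\end{array}
\]
The relation $S$ does not depend on the link and contains all edges from the tails of a node to its head. We use it as the relation $S$ of the network. The edges of $H$ are $(d,x)$, $(d,w)$, and $(x',w)$. Both $G_1$ and $G_2$ have all edges from $d,x'$ to $w,y,z$ and from $x,u,y'$ to $z$. The only further edge is $(x,y)$ in $G_1$ and $(y,z)$ in $G_2$. Thus $H\subseteq S$, $G_l\subseteq S$, and $G_l|_T\subseteq H$. For $l\in\{1,2\}$, we obtain a family of semiorders
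\[
F_l^X=\begin{cases}
S|_X&\text{if }T\not\subseteq X,\\
H&\text{if }X=T,\\
G_l|_X&\text{if }X\supsetneq T.
\end{cases}
\]
Both families choose $T\setminus\{w\}$ from every $X\supsetneq T$. Hence they have the same choice function, which we assign to the link.

\emph{A semitransitive solution yields a satisfying assignment.} No semitransitive family for a link has both $(x,y)$ and $(y,z)$ in $P^W$. Suppose otherwise. All its relations are contained in $S$, so $z\I w$ and $w\I u$ throughout. Semitransitivity gives $(x,w)\in P^W$, and hence $(x,w)\in P^T$. Since $x$ is rejected from $T$ and $d$ is its only dominator in $S$, also $(d,x)\in P^T$. Semitransitivity now gives $(d,u)\in P^T$. But $u$ is chosen from $T$.

Given a solution, assign to each variable $v$ of color $i$ a value $a$ with $(x_a,y_i)\in P_v^W$. Each clause has some edge $(y_i,z)$ in its relation on $W$. By the preceding paragraph, its literal of color $i$ is true.

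\emph{A satisfying assignment yields a semiorder solution.} Let a variable with value $a$ select $x_a$, and let each clause select $y_i$ for the color $i$ of a true literal. At a link, use $F_1$ if the literal is false and $F_2$ if it is true. The required inclusions hold for $X\not\supseteq T$, where the link uses $S$, and for $X=T$, where the two nodes have no edges. Let $X\supsetneq T$. If the literal is false, the two nodes select $x$ and some $y'$. Both lie in $T$, and $G_1$ contains $(x,y)$ and $(y',z)$. If the literal is true, the variable selects $x'\in T$, and $G_2$ contains $(x',y)$ and all three edges $(y_j,z)$.

\emph{The size of the encoding.} Suppose that there are $n\geq2$ nodes, and let $\ell=\lceil\log_2n\rceil$. Let $\Omega$ consist of two disjoint sets of size $2\ell$. Give the variables distinct $\ell$-element subsets of the first set, and the clauses distinct $\ell$-element subsets of the second. This is possible because $\binom{2\ell}{\ell}\geq2^\ell$, and it is an addressing. The encoding $C$ has $9+4\ell$ alternatives and hence $O(n^4)$ feasible sets, and its table can be computed in polynomial time. By Lemma~\ref{lem:network}, $C$ has a family of semiorders if the formula is satisfiable, and no semitransitive family otherwise.

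(ii) We use the theorem that the parity of $n$ bits cannot be computed by Boolean circuits of constant depth, unbounded fan-in, and polynomial size \citep{Ajta83,FSS84}, together with the usual translation of sentences into circuits.

Given bits $b_1,\dots,b_n$, take variables $p_0,\dots,p_n$, colored alternately $1$ and $2$, and the clauses $\neg p_0$ and $\neg p_n$. For each $j\geq1$ and $a\in\{0,1\}$, add the clause that excludes $(p_{j-1},p_j)=(a,a+b_j+1)$, with addition modulo $2$. The formula is satisfiable if and only if $\sum_jb_j$ is even. The nodes, links, and addresses, as well as the choice functions of the nodes, do not depend on the bits. The choice function of each link depends on at most one bit. Hence each statement $x\in C(A)$ about the encoding is a constant, a bit, or a negated bit.

Suppose that finitely many first-order axioms characterize $\LR(\K)$. In their conjunction, replace each quantifier by a conjunction or disjunction over the $O(n^4)$ alternatives or feasible sets. This yields a circuit of constant depth and polynomial size for parity, a contradiction.
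\end{proof}

\end{document}
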